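\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ot}{\otimes}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\be}{{\mathbf 1}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BC}{{\mathbb C}}

\begin{document}

\title[Fusion Categories of Dimension $pq$]{A Short Proof of the
Classification of Fusion Categories of Dimension $pq$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

By a fusion category we mean a semisimple rigid tensor category over $\BC$
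whose unit is simple, whose morphism spaces are finite dimensional, and which
has only finitely many simple objects up to isomorphism. Its Frobenius-Perron
(FP) dimension plays the role of the order of a finite group. Fusion
categories of prime FP dimension were determined in \cite{eno1}. For a product
of two distinct primes, the Hopf algebra case was settled in \cite{gw,eg1},
and the general case by Etingof, Gelaki and Ostrik. The purpose of this paper
is to give a short proof of their result.

\begin{theorem}[\cite{ego}, Theorem 1.1]\label{main}
Suppose that $p<q$ are primes and that $\cC$ is a fusion category with
$\FPdim(\cC)=pq$. Then $\cC$ is group-theoretical, or else $p=2$ and $\cC$ is
a Tambara-Yamagami category of dimension $2q$.
\end{theorem}

We know of two earlier proofs. (The recent extension to finite tensor
categories \cite{en} proves semisimplicity and then quotes \cite{ego}.) The
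original proof treats the main case by a chain of ten lemmas. It realizes
$\cC$ by a quasi-Hopf algebra, counts the invertible and then all simple
objects of the Drinfeld center $Z(\cC)$, and returns to $\cC$ by means of
freeness theorems. The second proof deduces the theorem from the solvability
of fusion categories of dimension $p^aq^b$ (\cite{eno2}, Theorem 1.6). That
deduction is brief, but the work lies in finding a nontrivial Tannakian
subcategory of $Z(\cC)$. In \cite{eno2} this takes an analogue of Burnside's
lemma, M\"uger's theory of centralizers, Deligne's theorem on symmetric
categories, and a separate study of slightly degenerate categories.

We find the Tannakian subcategory directly, without any of these tools. In the
main case the simple objects of $Z(\cC)$ have dimension $1$, $p$ or $q$, and
the $S$-matrix entry between an object $V$ of dimension $p$ and an object $W$
of dimension $q$ is zero. So the rows of $V$ and $W$ overlap only at
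invertible objects. Since these rows are orthogonal, $V$ and $W$ cannot both
lie in the adjoint subcategory of $Z(\cC)$. It follows at once that a
non-invertible simple object of that subcategory has a nontrivial stabilizer,
and that the stabilizer is Tannakian. This argument is symmetric in $p$ and
$q$, makes no exception for the prime $2$, and does not need the number of
simple objects of any dimension.

Most of the ingredients are known. The vanishing of the $S$-matrix entry is an
argument of Burnside, adapted to braided categories in \cite{eno2}, Lemmas 7.1
and 9.3 (see also \cite{dp}). The closest earlier work is \cite{bgh}, Section
4, on modular categories of dimension $p^2q^2$. There the same zero entries
appear, and the dimensions in the adjoint subcategory and a Tannakian
subcategory are found in the cases of interest, but all this is done in a case
analysis which starts from the $p^aq^b$ theorem. The computation of the twist
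on a stabilizer goes back to \cite{m1}, Lemma 5.4, and Tannakian subcategories
are obtained from a common prime divisor of dimensions in \cite{dd}, Theorem
3.2. Our contribution is to pair the row of $V$ with the row of $W$ (Lemma
\ref{key}), and to observe that this one step replaces both the counting of
\cite{ego} and the $p^aq^b$ theorem.

The paper is arranged in the following way.

In Section 2 we state the general facts that we use. They hold in every
dimension, and none of them comes from \cite{ego}.

In Section 3 we treat categories with a nontrivial grading. This is where the
Tambara-Yamagami categories occur.

In Section 4 we treat all other categories, which finishes the proof of
Theorem \ref{main}.

In Section 5 we show that the explicit list of \cite{ego} can also be read off
from this proof.

\section{Preliminaries}

Our general reference is \cite{egno}. ``Dimension'' always means FP dimension.
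We write $d_X$ for the dimension of an object $X$, so that
$\FPdim(\cC)=\sum_{X\in\Irr(\cC)}d_X^2$. Dimensions are algebraic integers,
and $d_X=1$ exactly when $X$ is invertible.

A fusion category is {\em integral} if all $d_X$ are integers, {\em pointed}
if all its simple objects are invertible, and {\em group-theoretical} if it is
Morita equivalent to a pointed one (\cite{eno1}, Proposition 8.42). It is a
{\em Tambara-Yamagami category} \cite{ty} if its simple objects are a group
$A$ of invertible objects and one further object $X$, with
$X\ot X\cong\bigoplus_{a\in A}a$.

The {\em stabilizer} $G_X$ of a simple object $X$ is the group of isomorphism
classes of invertible objects $g$ with $g\ot X\cong X$. Since
$\Hom(g,X\ot X^*)\cong\Hom(g\ot X,X)$, we have
\begin{equation}\label{stab}
X\ot X^*\cong\bigoplus_{g\in G_X}g\ \oplus\
(\text{non-invertible simple objects}).
\end{equation}
The {\em adjoint subcategory} $\cC_{ad}$ is the fusion subcategory generated
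by the objects $X\ot X^*$ with $X$ simple.

We will use the following four standard facts.

\medskip
{\bf (A) Gradings.} A fusion category $\cC$ has a faithful grading
$\cC=\bigoplus_{u\in U}\cC_u$ by a finite group, with $\cC_1=\cC_{ad}$
(\cite{gn}, Section 3). Each $\cC_u$ has dimension $\FPdim(\cC)/|U|$. If
$\FPdim(\cC)$ is an integer, then $\cC_{ad}$ is integral (\cite{eno1},
Propositions 8.20 and 8.27).

\medskip
{\bf (B) The center.} The center $\cZ=Z(\cC)$ has dimension $\FPdim(\cC)^2$.
The forgetful functor $F:\cZ\to\cC$ preserves dimensions, and every simple
object of $\cC$ is a summand of $F(Y)$ for some simple $Y$ (\cite{egno},
Theorem 7.16.6 and Corollary 7.13.11).

\medskip
{\bf (C) The $S$-matrix.} If $\cC$ is integral of dimension $n$, then $\cZ$ is
a modular category whose categorical dimensions are the integers $d_X$
(\cite{eno1}, Propositions 8.23 and 8.24; \cite{m2}). Let $c$ be its braiding
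and $\theta$ its twist, and for simple $X,Y$ let $s_{X,Y}=s_{Y,X}$ be the
trace of $c_{Y,X}c_{X,Y}$. Then (\cite{eno1}, Proposition 2.12)
\begin{equation}\label{orth}
\sum_{Y\in\Irr(\cZ)}s_{X,Y}\,\overline{s_{X',Y}}=n^2\,\delta_{X,X'}.
\end{equation}
Moreover, $s_{X,Y}/d_Y$ is an eigenvalue of the nonnegative integer matrix of
multiplication by $X$ (\cite{egno}, Section 8.13). Hence it is an algebraic
integer, and all its conjugates have absolute value at most $d_X$.

\medskip
{\bf (D) Equivariantization.} Let $\cE\subset Z(\cC)$ be a Tannakian
subcategory, that is, $\cE\simeq\Rep(\Gamma)$ as a braided category for a
finite group $\Gamma$. If $F$ is fully faithful on $\cE$, then $\cC$ is the
equivariantization $\cD^\Gamma$ of a fusion category $\cD$ of dimension
$\FPdim(\cC)/|\Gamma|$. Namely, $\cD$ consists of the modules in $\cC$ over
the algebra of functions on $\Gamma$ (\cite{dgno}, Section 4; \cite{eno2},
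Section 2.6). Any equivariantization $\cD^\Gamma$ is Morita equivalent, via
the module category $\cD$, to the crossed product $\cD\rtimes\Gamma$
(\cite{n}, Proposition 3.2). The simple objects of the latter are the pairs
$(X,\gamma)\in\Irr(\cD)\times\Gamma$, with
$(X,\gamma)\ot(X',\gamma')=(X\ot\gamma(X'),\gamma\gamma')$. So it is pointed
if $\cD$ is.

\medskip
The next three lemmas are well known; for the last two see \cite{eg2}, Lemma
1.2, and \cite{eno1}, Corollary 8.30. We prove them to make clear that no
earlier classification result is needed.

\begin{lemma}\label{ad}
(i) A tensor automorphism $\lambda$ of the identity functor of a fusion
category $\cC$ is trivial on $\cC_{ad}$.

(ii) In the setting of (C), if $g\in\cZ$ is invertible and $X\in\cZ_{ad}$ is
simple, then $s_{X,g}=d_X$ and $\theta_{g\ot X}=\theta_g\theta_X$.
\end{lemma}

\begin{proof}
(i) For simple $X$, $\lambda$ acts on $X\ot X^*$ by the scalar
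$\lambda_X\lambda_{X^*}$. This scalar is $1$ because $\be\subset X\ot X^*$.

(ii) The formula $c_{Y,g}c_{g,Y}=\id_g\ot\lambda_Y$ defines a tensor
automorphism of the identity functor of $\cZ$. So $c_{X,g}c_{g,X}=\id$ by (i).
Now take the trace, and use the axiom
$\theta_{g\ot X}=(\theta_g\ot\theta_X)c_{X,g}c_{g,X}$.
\end{proof}

\begin{lemma}\label{div}
If $\cC$ is integral of dimension $n>1$ and $X\in Z(\cC)$ is simple, then
$d_X$ divides $n$ and $d_X<n$.
\end{lemma}

\begin{proof}
By (C), $(n/d_X)^2=\sum_Y|s_{Y,X}/d_X|^2$ is an algebraic integer. Also
$d_X^2<\sum_Yd_Y^2=n^2$.
\end{proof}

\begin{lemma}\label{prime}
A fusion category $\cC$ of prime dimension is pointed.
\end{lemma}

\begin{proof}
If $\cC\ne\cC_{ad}$, the components in (A) have dimension $1$, and we are
done. Otherwise $\cC$ is integral by (A). Then $Z(\cC)$ is pointed by Lemma
\ref{div}, and hence so is $\cC$ by (B).
\end{proof}

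\section{Categories with a nontrivial grading}

From now on $\cC$ is a fusion category of dimension $pq$, with $p<q$ prime.
The argument of this section is a variant of the proof of Theorem 3.1 in
\cite{ego}.

\begin{theorem}\label{graded}
If $\cC\ne\cC_{ad}$, then either $\cC$ is pointed, or $p=2$ and $\cC$ is a
Tambara-Yamagami category with a simple object of dimension $\sqrt q$.
\end{theorem}

\begin{proof}
In (A) we have $U\ne1$, so the common dimension $r$ of the components is $1$,
$p$ or $q$. By Lemma \ref{prime}, the simple objects of $\cC_{ad}$ form a
group of order $r$. Hence \eqref{stab} gives $d_X^2=|G_X|\in\{1,r\}$ for every
simple $X\in\cC$. In particular, a non-invertible simple object is the only
simple object of its component.

Suppose that there is such an object $X\in\cC_u$. Then $r>1$, so
$\{r,|U|\}=\{p,q\}$. The degrees of the invertible objects form a subgroup of
$U$ which does not contain $u$, and is therefore trivial. So each $\cC_v$ with
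$v\ne1$ has a single simple object, of dimension $\sqrt r$. The object
$X\ot X\in\cC_{u^2}$ has dimension $r\notin\BZ\sqrt r$, whence $u^2=1$. Thus
$|U|=p=2$ and $r=q$. The simple objects of $\cC$ are $X\cong X^*$ and the $q$
elements of $G_X$, and \eqref{stab} is the Tambara-Yamagami fusion rule.
\end{proof}

\section{Categories without a nontrivial grading}

Theorem \ref{main} follows from Theorem \ref{graded} and the next result.

\begin{theorem}\label{ungraded}
If $\cC=\cC_{ad}$, then $\cC\simeq\cD^\Gamma$, where $\cD$ is pointed and
$\Gamma$ is a nontrivial abelian group. In particular, $\cC$ is
group-theoretical.
\end{theorem}

Assume in this section that $\cC=\cC_{ad}$, and put $\cZ=Z(\cC)$. By (A),
$\cC$ is integral. So (C) applies, and by Lemma \ref{div} every simple object
of $\cZ$ has dimension $1$, $p$ or $q$.

\begin{lemma}\label{zero}
If $V,W\in\cZ$ are simple, $d_V=p$ and $d_W=q$, then $s_{V,W}=0$.
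\end{lemma}

\begin{proof}
Put $\alpha=s_{V,W}/pq$. By (C), $p\alpha$ and $q\alpha$ are algebraic
integers, hence so is $\alpha$, and all conjugates of $\alpha$ have absolute
value at most $1$. By \eqref{orth}, $|s_{V,W}|^2+|s_{V,\be}|^2\le p^2q^2$, and
$s_{V,\be}=p$, so $|\alpha|<1$. The norm of $\alpha$ is thus an integer of
absolute value less than $1$, and $\alpha=0$.
\end{proof}

\begin{lemma}\label{key}
All non-invertible simple objects of $\cZ_{ad}$ have the same dimension.
\end{lemma}

\begin{proof}
Suppose that $V,W\in\cZ_{ad}$ are simple, with $d_V=p$ and $d_W=q$. By
\eqref{orth},
$$
\sum_{Y\in\Irr(\cZ)}s_{V,Y}\,\overline{s_{W,Y}}=0.
$$
By Lemma \ref{zero}, the first factor vanishes when $d_Y=q$ and the second
when $d_Y=p$. When $d_Y=1$, for instance when $Y=\be$, the term equals $pq$ by
Lemma \ref{ad} (ii). So the sum is positive, a contradiction.
\end{proof}

\begin{lemma}\label{tann}
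There is a nontrivial group $H$ of invertible objects of $\cZ$ such that
$\theta_h=1$ for all $h\in H$.
\end{lemma}

\begin{proof}
By (B), for each simple $T\in\cC$ there is a simple $Y\in\cZ$ with
$T\ot T^*\subset F(Y\ot Y^*)$. So if $\cZ_{ad}$ were pointed, then
$\cC=\cC_{ad}$ would be pointed. This is impossible, since a pointed category
has trivial adjoint subcategory.

We may therefore choose a non-invertible simple object $X\in\cZ_{ad}$. Put
$H=G_X$. By Lemma \ref{key}, the non-invertible summands in \eqref{stab} all
have dimension $d_X$. Hence $d_X$ divides $|H|$, and $H\ne1$. For $h\in H$,
Lemma \ref{ad} (ii) gives $\theta_X=\theta_{h\ot X}=\theta_h\theta_X$, so
$\theta_h=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ungraded}]
Let $\cE\subset\cZ$ be the pointed subcategory generated by $H$. As a braided
category it is determined by the quadratic form $h\mapsto c_{h,h}=\theta_h$
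(\cite{egno}, Section 8.4). This form is trivial, so $\cE\simeq\Rep(\Gamma)$,
where $\Gamma$ is the character group of $H$.

If $h\in H$ and $F(h)\cong\be$, then the half-braiding of $h$ is a tensor
automorphism of the identity functor of $\cC=\cC_{ad}$, so $h\cong\be$ by
Lemma \ref{ad} (i). Thus $F$ is injective on $H$, that is, fully faithful on
$\cE$. By (D), $\cC\simeq\cD^\Gamma$, where $\cD$ has dimension
$pq/|\Gamma|\in\{1,p,q\}$. By Lemma \ref{prime}, $\cD$ is pointed. Hence $\cC$
is Morita equivalent to the pointed category $\cD\rtimes\Gamma$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
For $\cC=\Rep(S_3)$, the simple objects of $\cZ$ have dimensions
$1,1,2,2,2,2,3,3$, and the first six are those of $\cZ_{ad}$. The group $H$
consists of the trivial and sign representations, and $\cD=\Rep(\BZ/3\BZ)$.
\end{remark}

\section{Categories with integer dimensions: the explicit list}

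The pointed categories of dimension $pq$ are the categories $\Vect_{G,\xi}$ of
$G$-graded vector spaces, with $|G|=pq$ and associator
$\xi\in Z^3(G,\BC^*)$. The other integral ones are described in \cite{ego},
Theorems 5.1 and 6.3. We now derive that description from Theorem
\ref{ungraded}. If $B\subset G$ is a subgroup with $\xi|_B=1$, we write
$\cC(G,B,\xi,1)$ for the category of $\BC[B]$-bimodules in $\Vect_{G,\xi}$.

\begin{theorem}\label{list}
Suppose that $\cC$ is integral and not pointed. Then $p$ divides $q-1$, and
$\Irr(\cC)$ consists of $p$ objects of dimension $1$ and $(q-1)/p$ objects of
dimension $p$. If $K$ denotes the non-abelian group of order $pq$, then one of
the following holds.

(i) $\cC\simeq\Rep(K)$.

(ii) $p=2$ and $\cC\simeq\cC(K,\BZ/2\BZ,\xi,1)$, where the class of $\xi$ has
order $q$. Such a category has no fiber functor.
\end{theorem}

\begin{proof}
By Theorems \ref{graded} and \ref{ungraded}, $\cC\simeq\cD^\Gamma$ with $\cD$
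pointed and $\Gamma\ne1$ abelian. Let $N$ be the group $\Irr(\cD)$. Then
$|N||\Gamma|=pq$, so $\Gamma$ is cyclic. A simple object of $\cD^\Gamma$ is
given by a $\Gamma$-orbit $O\subset N$ and an irreducible projective
representation $\pi$, with prescribed cocycle, of the isotropy group of a
point of $O$. Its dimension is $|O|\dim\pi$ (\cite{bn}, Section 2). As the
isotropy groups are cyclic, $O$ contributes $|\Gamma|/|O|$ simple objects of
dimension $|O|$. Since $\cC$ is not pointed, $\Gamma$ acts nontrivially on
$N$. So both groups have prime order, and $|\Gamma|$ divides $|N|-1$. This
gives $|\Gamma|=p$, $|N|=q$, and the first assertion.

We have $\cD\rtimes\Gamma\simeq\Vect_{K,\xi}$, where $K=N\rtimes\Gamma$ and
$\xi|_\Gamma=1$. In the module category $\cD$, the elements of $K$ fixing
$\be$ are those of $\Gamma$. Since $H^2(\Gamma,\BC^*)=0$, it follows from (D)
and the description of module categories in \cite{o} that
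$\cC\simeq\cC(K,\Gamma,\xi,1)$, and that this category depends only on the
class of $\xi$.

This class is determined by its restrictions to the Sylow subgroups, hence by
$[\xi|_N]\in H^3(N,\BC^*)^\Gamma$. We compute this group as in \cite{ego},
Section 4. The group $H^3(N,\BC^*)=H^4(N,\BZ)$ has order $q$ and is generated
by the square of a generator of $H^2(N,\BZ)=\Hom(N,\BC^*)$. So
$a\in(\BZ/q\BZ)^*$ acts on it by $a^2$, and nonzero invariants exist only for
$p=2$. Thus either $[\xi]$ is trivial, or $p=2$ and $[\xi]$ has order $q$.

The trivial class gives (i), because $\Rep(K)=\Rep(N)^\Gamma$ and
$\Rep(N)\rtimes\Gamma\simeq\Vect_K$. In the other case, a fiber functor would
require a subgroup $L\subset K$ with $L\Gamma=K$ and $[\xi|_L]$ trivial
\cite{o}. Such a subgroup would contain $N$, on which $[\xi]$ is nontrivial.
\end{proof}

\end{document}
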